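\documentclass[a4paper,USenglish]{article}

\usepackage{xspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\incmax}{\textsc{IncMax}\xspace}

\title{A Lower Bound for Incremental Maximization via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In incremental maximization, the elements of a ground set have to be ordered so that every prefix is competitive against the best set of the same cardinality.
For monotone and accountable objectives, the best known lower bound on the deterministic competitive ratio is $2.246$ [Disser et al., ICALP, 2023].
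It was obtained by passing to a continuous problem and solving a recurrence relation over the complex numbers.
We give a short, self-contained proof of this bound that works directly with an arbitrary ordering of a finite instance.
The objective is a maximum of modular functions, and the proof counts the elements that have been spent at a moment when the maximum passes from one of these functions to another.
\end{abstract}

\section{Introduction}

A solution that is built over a long time, such as a road network, has to be useful at every stage of its construction.
What is best for a small budget need not be part of what is best for a large one, so some loss is unavoidable.
Incremental maximization asks how large this loss must be.

Formally, an instance of \textsc{Incremental Maximization} (\incmax) consists of a countable ground set~$U$ and an objective $f\colon 2^U\to\R_{\geq0}$.
The objective is required to be monotone and \emph{accountable}: every finite, nonempty $X\subseteq U$ contains an element~$e$ with $f(X\setminus\{e\})\geq f(X)-f(X)/|X|$.
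A \emph{solution} is an ordering $(e_1,e_2,\dots)$ of~$U$.
We write $X_k:=\{e_1,\dots,e_k\}$ for its prefix at \emph{time}~$k$, and $\opt(k):=\max\{f(X): X\subseteq U,\ |X|=k\}$.
The solution is \emph{$\rho$-competitive} if $\opt(k)\leq\rho f(X_k)$ for all~$k$.
The \emph{competitive ratio} of \incmax is the infimum of all~$\rho$ for which every instance has a $\rho$-competitive solution.

Bernstein et al.~\cite{BDGH} showed that this ratio lies between $2.18$ and $\varphi+1\approx2.618$, where $\varphi$ is the golden ratio.
Disser, Klimm, Schewior, and Weckbecker~\cite{DKSW} raised the lower bound to $2.246$.

\vspace*{.2cm}
\textbf{Our results.}
We give a simpler proof of the latter result~\cite[Theorem~4]{DKSW}.

\begin{restatable}{theorem}{detLB}\label{thm:main}
	The competitive ratio of \incmax is at least $2.246$.
\end{restatable}

The argument in~\cite{DKSW} gives, more precisely, the lower bound $\rho^*\approx2.2465$, the first root beyond~$1$ of
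\[
	D(\rho):=-4\rho^6+24\rho^4-\rho^3-30\rho^2+31\rho-4 .
\]
Our proof gives exactly the same constant.

The original proof brings solutions into a normal form, transfers lower bounds from a continuous problem to the discrete one, and characterizes the competitive solutions of the continuous problem.
It then solves a third-order recurrence in terms of its complex roots and runs an induction on an $\epsilon$-perturbed continuous instance.
We replace the normal form, the transfer, the characterization, and the analysis of the perturbed instance by an induction whose step is a single count of elements.
The complex roots are replaced by a limit superior of consecutive ratios.
No result from the literature is used.

\vspace*{.2cm}
\textbf{Related work.}
The hard instances below are not new in shape.
Maxima of modular functions on disjoint sets were introduced as \textsc{Region Choosing} in~\cite{BDGH} and are called separable in~\cite{DKSW}.
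The use of sets with geometrically growing values, and the recurrence that determines their sizes, are due to~\cite{DKSW}.
Our recurrence~\eqref{eq:rec} is a rescaled integer version of theirs at $\epsilon=0$, with one added unit of slack.
Our contribution is the analysis.
Studying ratios of consecutive terms, as we do in Lemma~\ref{lem:stop}, is a standard device in lower bounds for doubling strategies; compare the folklore bound for online bidding in~\cite{CKNY}.

The paper~\cite{DKSW} also studies an optimal continuous algorithm and randomized algorithms, which we do not treat here; see also the dissertation of Weckbecker~\cite{W}.
Later work gives competitive algorithms for $\beta$-accountable and subadditive objectives~\cite{DW} and improves on the greedy algorithm for submodular objectives~\cite{BBBCDL}.
The latter paper lists $2.246$ as the best known lower bound for accountable objectives, and we know of no proof of it other than the one via continuization.

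\section{Separable Instances}

We describe separable instances by the number of elements needed to obtain one unit of value, which is the reciprocal of the density used in~\cite{BDGH,DKSW}.

\begin{definition}
	Let $R_0,\dots,R_N$ be disjoint finite sets with \emph{prices} $a_0,\dots,a_N>0$.
	The corresponding \emph{separable instance} has ground set $U=R_0\cup\dots\cup R_N$ and objective
	\[
		f(X):=\max_{0\leq n\leq N}\frac{|X\cap R_n|}{a_n}.
	\]
	Given a solution, its \emph{leader} $\ell(k)$ at time~$k$ is the smallest index~$n$ that attains this maximum for $X=X_k$.
\end{definition}

In particular, $X_k$ contains exactly $a_{\ell(k)}f(X_k)$ elements of $R_{\ell(k)}$.

\begin{observation}[cf.~\cite{BDGH}]\label{obs:acc}
	The objective of a separable instance is monotone and accountable.
\end{observation}

\begin{proof}
	Monotonicity is clear.
	Let $X\neq\emptyset$ and $f(X)=|X\cap R_n|/a_n$.
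	If $X$ has an element outside~$R_n$, removing it does not change the value.
	Otherwise, removing any element lowers the value by $1/a_n=f(X)/|X|$.
\end{proof}

\section{Deterministic Lower Bound}

We call $\rho>1$ \emph{admissible} if
\[
	P_\rho(y):=y^3-(\rho^2-2)y^2+y+\rho>0\qquad\text{for all }y>0 .
\]
We will show that every admissible~$\rho$ is a lower bound on the competitive ratio.

\begin{observation}\label{obs:adm}
	The number $2.246$ is admissible, and so is every $\rho\in(1,\rho^*)$.
\end{observation}

\begin{proof}
	For $\rho=2.246$ and $y>0$, a comparison of coefficients gives
	\begin{align*}
		P_\rho(y)&=y^3-3.044516\,y^2+y+2.246\\
		&>y^3-3.045\,y^2+0.999\,y+2.2417375=(y-1.85)^2(y+0.655)\geq0 .
	\end{align*}
	In general, the discriminant of the cubic $P_\rho$ equals $-\rho D(\rho)$.
	Since $D(1)>0$, it is negative for $1<\rho<\rho^*$.
	Then $P_\rho$ has only one real root, and this root is negative because $P_\rho(0)>0$.
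\end{proof}

\subsection{Choice of the Sizes}

Fix an admissible~$\rho$, and define integers $s_0:=1$, $s_1:=\lceil\rho^2\rceil$, and
\begin{equation}\label{eq:rec}
	s_{n+2}:=\Bigl\lceil\rho^2(s_{n+1}-s_n+1)-\rho\sum_{j=0}^{n-1}s_j\Bigr\rceil\qquad\text{for }n\geq0 .
\end{equation}
The set $R_n$ will have size $s_n$ and total value $\rho^n$, and hence price $s_n/\rho^n$.
We first show that these prices cannot increase forever.

\begin{lemma}\label{lem:stop}
	There is an $N\geq1$ with $s_{N+1}\leq\rho s_N$.
\end{lemma}

\begin{proof}
	Otherwise, $s_{n+1}>\rho s_n$ for all $n\geq0$, so the $s_n$ are positive and tend to infinity.
	Dividing~\eqref{eq:rec} by $s_{n+1}$ gives
	\[
		\frac{s_{n+2}}{s_{n+1}}+\rho^2\frac{s_n}{s_{n+1}}+\rho\sum_{i=2}^{n+1}\frac{s_{n+1-i}}{s_{n+1}}\leq\rho^2+\frac{\rho^2+1}{s_{n+1}} .
	\]
	Thus, $q:=\limsup_n s_{n+1}/s_n$ lies in $[\rho,\rho^2]$.
	For fixed~$i$, the quotient $s_{n+1}/s_{n+1-i}$ is a product of $i$ consecutive ratios, so $\liminf_n s_{n+1-i}/s_{n+1}\geq q^{-i}$.
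	Keep only the terms with $i\leq I$ in the sum, take the limit superior in~$n$, and then let $I\to\infty$.
	This yields
	\[
		q+\frac{\rho^2}{q}+\frac{\rho}{q(q-1)}\leq\rho^2 .
	\]
	Multiplying by $q(q-1)>0$, we obtain $P_\rho(q-1)=q^2(q-1)-\rho^2(q-1)^2+\rho\leq0$, which contradicts admissibility.
\end{proof}

For example, $\rho=2$ gives the sequence $1,4,16,50,130,282,470,\dots$, and we can take $N=5$.

\subsection{Counting at a Change of Leader}

When the leader changes, the old and the new leader have almost the same value, so the solution has paid for this value twice.
It has also paid for a part of every earlier leader.
Recurrence~\eqref{eq:rec} makes $R_{n+2}$ too expensive to take the lead between times $s_n$ and $s_{n+1}$, which forces the solution to use the sets one by one.
Once the prices stop increasing, even the next set is too expensive.

\detLB*

\begin{proof}
	Let $\rho$ be admissible, let $N$ be the smallest index as in Lemma~\ref{lem:stop}, and put $a_n:=s_n/\rho^n$.
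	Then
	\begin{equation}\label{eq:prices}
		1=a_0<\rho\leq a_1<\dots<a_N\qquad\text{and}\qquad a_{N+1}\leq a_N .
	\end{equation}
	Consider the separable instance with sets $R_0,\dots,R_N$ of sizes $s_0,\dots,s_N$ and prices $a_0,\dots,a_N$.
	(There is no set $R_{N+1}$.)
	By Observations~\ref{obs:acc} and~\ref{obs:adm}, it suffices to show that every solution has a time $k\geq1$ with $\opt(k)\geq\rho f(X_k)$.

	Suppose that some solution has no such time.
	For $k\leq s_n$, any $k$ elements of $R_n$ have value $\rho^nk/s_n$.
	Hence,
	\begin{equation}\label{eq:comp}
		f(X_k)>\rho^{n-1}\frac{k}{s_n}\qquad\text{for all }0\leq n\leq N\text{ and }1\leq k\leq s_n .
	\end{equation}
	In particular, the value exceeds $\rho^{n-1}$ from time $s_n$ on.
	The whole set $R_j$ has value only $\rho^j$, so
	\begin{equation}\label{eq:leader}
		\ell(k)\geq n\qquad\text{for all }0\leq n\leq N\text{ and }k\geq s_n .
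	\end{equation}

	\emph{Claim:} Let $0\leq n<N$, and assume that $\ell(s_j)=j$ for all $j\leq n$.
	Then $m:=\ell(s_{n+1})$ satisfies $a_m<a_{n+2}$.

	\emph{Proof of Claim:}
	By~\eqref{eq:leader}, we have $m>n=\ell(s_n)$.
	Let $k\in\{s_n+1,\dots,s_{n+1}\}$ be the first time after $s_n$ at which $m$ is the leader.
	The previous leader $i:=\ell(k-1)$ satisfies $i\neq m$ and, by~\eqref{eq:leader}, $i\geq n$.
	So $R_0,\dots,R_{n-1},R_i,R_m$ are distinct sets.
	With $t:=k/s_{n+1}\in(0,1]$, inequality~\eqref{eq:comp} bounds the number of elements taken from each of them:
	\begin{align*}
		|X_k\cap R_j|&\geq a_jf(X_{s_j})>\frac{s_j}{\rho}\geq t\,\frac{s_j}{\rho}\qquad\text{for all }j<n,\\
		|X_k\cap R_i|&\geq a_if(X_{k-1})>a_n\rho^n\,\frac{k-1}{s_{n+1}}=\frac{s_n(k-1)}{s_{n+1}}\geq t\,(s_n-1),\\
		|X_k\cap R_m|&=a_mf(X_k)>t\,\rho^na_m .
	\end{align*}
	The second line uses $a_i\geq a_n$ and $k\geq s_n$.
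	The left-hand sides sum to at most $k=t\,s_{n+1}$.
	Dividing by~$t$, we obtain
	\[
		\frac1\rho\sum_{j=0}^{n-1}s_j+s_n-1+\rho^na_m<s_{n+1}.
	\]
	By~\eqref{eq:rec}, this implies $\rho^{n+2}a_m<s_{n+2}$, which proves the claim.

	By~\eqref{eq:comp}, the first element of the solution has value greater than $1/\rho$.
	By~\eqref{eq:prices}, it must belong to~$R_0$, so $\ell(s_0)=0$.
	For $n\leq N-2$, the claim and~\eqref{eq:prices} give $m\leq n+1$, and hence $\ell(s_{n+1})=n+1$ by~\eqref{eq:leader}.
	By induction, the assumption of the claim therefore holds for $n=N-1$.
	In this case, $m=N$ by~\eqref{eq:leader}, and the claim gives $a_N<a_{N+1}$.
	This contradicts~\eqref{eq:prices}.
\end{proof}

The proof applies to every admissible~$\rho$.
By Observation~\ref{obs:adm}, it thus also shows that the competitive ratio of \incmax is at least~$\rho^*$.

\begin{thebibliography}{9}

\bibitem{BDGH}
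Aaron Bernstein, Yann Disser, Martin Gro{\ss}, and Sandra Himburg.
\newblock General bounds for incremental maximization.
\newblock {\em Math. Program.}, 191(2):953--979, 2022.

\bibitem{BBBCDL}
Marcin Bienkowski, Joakim Blikstad, Jaros{\l}aw Byrka, Mart\'in Costa, Yann Disser, and Annette Lutz.
\newblock Incremental submodular maximization: Better than greedy.
\newblock arXiv:2606.28558, 2026.

\bibitem{CKNY}
Marek Chrobak, Claire Kenyon, John Noga, and Neal~E. Young.
\newblock Incremental medians via online bidding.
\newblock {\em Algorithmica}, 50(4):455--478, 2008.

\bibitem{DKSW}
Yann Disser, Max Klimm, Kevin Schewior, and David Weckbecker.
\newblock Incremental maximization via continuization.
\newblock In {\em Proceedings of the 50th International Colloquium on Automata, Languages, and Programming (ICALP)}, 2023.
\newblock Numbering refers to the full version, arXiv:2305.01310.

\bibitem{DW}
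Yann Disser and David Weckbecker.
\newblock Incremental maximization for a broad class of objectives.
\newblock In {\em Proceedings of the 33rd Annual European Symposium on Algorithms (ESA)}, pages 92:1--92:13, 2025.

\bibitem{W}
David Weckbecker.
\newblock {\em Competitive Analysis for Incremental Maximization}.
\newblock PhD thesis, TU Darmstadt, 2023.

\end{thebibliography}

\end{document}
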